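\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\begin{document}

\begin{center}
\large\bf A short proof of the divisorial canonicity\\
of multiple projective spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
\small We give a short proof of Pukhlikov's theorem on the global
canonical threshold of $d$-sheeted Fano covers of ${\mathbb P}^M$ of
index 1. Every maximal singularity, wherever its centre lies, forces a
divisor to have a large weighted order along a tangent affine subspace,
and one multiplicity estimate shows that this order is never large. The
proof uses two regularity conditions. It covers more families than the
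original one and improves the bound for the codimension of the set of
non-regular covers.

Bibliography: 12 items.
\end{quote}

\noindent 14E05, 14J45

\section*{Introduction}

{\bf 0.1. Statement of the main result.} The ground field is
${\mathbb C}$. Let $d$ and $l$ be integers with
\begin{equation}\label{range}
l\geqslant 2,\qquad (d-3)\,l\geqslant 9,
\end{equation}
and put $M=(d-1)l$, so that $M\geqslant 14$. Let $x_0,\dots,x_M,\xi$ be
coordinates of degrees $1,\dots,1,l$ on
$\overline{\mathbb P}={\mathbb P}(1^{M+1},l)$. We write ${\cal F}$ for
the affine space of polynomials
$$
F=\xi^d+A_1(x_*)\xi^{d-1}+\dots+A_d(x_*),
$$
where $A_i$ is a form of degree $il$, and we do not distinguish between
$F$ and the hypersurface $V=\{F=0\}\subset\overline{\mathbb P}$.
Forgetting $\xi$ makes $V$ a $d$-sheeted cover of ${\mathbb P}^M$. The
pull back to $V$ of the hyperplane class is denoted by $H$.

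{\bf Theorem 0.1.} {\it The space ${\cal F}$ contains a Zariski open
subset ${\cal F}_{\rm reg}$ with the following properties.

{\rm (i)} All singular points of any $V\in{\cal F}_{\rm reg}$ are
quadratic of rank $\geqslant 11$, and $V$ is a factorial terminal Fano
variety with $\Pic V={\mathbb Z}H$ and $K_V=-H$.

{\rm (ii)} The codimension of ${\cal F}\setminus{\cal F}_{\rm reg}$ in
${\cal F}$ is at least
$$
\binom{M-8}{2}+1=\frac12(M^2-17M+74).
$$

{\rm (iii)} If $V\in{\cal F}_{\rm reg}$ and $D\sim nH$, $n\geqslant 1$,
is an effective divisor, then $(V,\frac1nD)$ is canonical.}

In particular, the global canonical and log canonical thresholds of $V$
are equal to~1. Theorem 0.1 contains the theorem of Pukhlikov
\cite[Theorem 0.1]{P21}. The latter is stated for the pairs
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$ & 4 & 5 & 6 & 7, 8 & 9, 10 & $\geqslant 11$\\
\hline
$l$ & $\geqslant 21$ & $\geqslant 5$ & $\geqslant 6$ & $\geqslant 4$ &
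$\geqslant 3$ & $\geqslant 2$\\
\hline
\end{tabular}
\end{center}
all of which satisfy (\ref{range}). It has rank $\geqslant 8$ in (i),
and its bound $\varepsilon(d,l)$ in (ii) is half of one of the numbers
$$
M^2-17M+56,\quad M^2-21M+76,\quad M^2-25M+90,\quad M^2-31M+132,
$$
so it is smaller than ours. For the consequences concerning Fano-Mori
fibre spaces and Fano direct products we refer to
\cite[Subsection 0.1]{P21}.\vspace{0.3cm}

{\bf 0.2. The regularity conditions.} Since $F$ is monic in $\xi$, the
hypersurface $V$ is covered by the {\it standard charts}
$\{x_i\neq 0\}\cong{\mathbb A}^{M+1}$, with coordinates $z_j=x_j/x_i$,
$j\neq i$, and $y=\xi/x_i^l$. In such a chart we denote the equation of
$V$ by $f$. Put
$$
N=M-2.
$$

A {\it test pair} $(o,L)$ consists of a point $o$ of a standard chart
and an $N$-dimensional affine subspace $L\ni o$ of that chart which does
not contain the direction of the $y$-axis. The pair is {\it tangent} to
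$V$ if $o\in V$ and $L\subset T_oV$. (If $o\in\Sing V$, then $T_oV$ is
the whole chart.) Equivalently,
$$
f|_L=q_2+q_3+\dots+q_{dl},
$$
where $q_k$ is a form of degree $k$ in $N$ linear coordinates on $L$
centred at $o$. We call $V$ {\it regular} if it satisfies two
conditions.

(R1) Every singular point of $V$ is quadratic of rank $\geqslant 11$.

(R2) For every test pair tangent to $V$, the form $q_2$ has rank
$\geqslant 3$ (that is, it is irreducible), and $q_2,\dots,q_{N-1}$ is
a regular sequence.

We define ${\cal F}_{\rm reg}$ as the complement of the Zariski closure
of the set of non-regular hypersurfaces.\vspace{0.3cm}

{\bf 0.3. The structure of the paper and historical remarks.} In \S 1 we
prove part (ii) of Theorem 0.1 and deduce parts (i) and (iii) from two
opposite inequalities for a weighted order of $D$. The first inequality
is local and is proved in \S 2. The second is global and is proved in
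\S 3. No result of \cite{P21} is used. Apart from resolution of
singularities and Bertini's theorem, we rely on five general facts,
stated as (F1)--(F5) where they are first needed.

The proof in \cite{P21} has six regularity conditions. It excludes
separately the centres of small codimension, the other centres that meet
the smooth locus, and the centres inside the singular locus. The last
case takes up to four successive reductions to a hyperplane section.
Each of them involves secant varieties on a quadric, as in \cite{P15},
and requires the first two cases to be settled for the current section.
The later paper \cite{P24}, on complete intersections, treats quadratic
points more directly. It still has three separate exclusions, resting on
three different global multiplicity estimates.

The techniques used below are largely Pukhlikov's. Lemma 2.2 at a smooth
point is essentially \cite[Proposition 3]{P05}. At a singular point we
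prove it by restricting to a three-dimensional node, as is done in
\cite[Subsection 1.6]{P24}. The use of inversion of adjunction and
connectedness in such problems goes back to Corti \cite{Co}.
Hypertangent divisors, and the projection argument of Subsection 1.3,
are explained in \cite[Chapter 3]{P13}. The idea of applying
hypertangent divisors to a section $\{\xi=\gamma(x_*)\}$ of the cover
comes from \cite{P19}, and the chain of intersections in Subsection 3.2
follows the same pattern as those in \cite{P21}. Lemma 3.1 is an
algebraic form of the familiar step of discarding a component of a
divisor before restricting to that component.

What is added here is the reduction of all cases to one weighted order,
together with the condition (R2) adapted to it. This leaves a single
multiplicity estimate at a single point. We need no secant varieties, no
iteration, no bound for multiplicities along curves, and no case
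division in $(d,l)$.

\section{Proof of the main result}

Subsection 1.1 deals with factoriality. In Subsection 1.2 we introduce
the weighted order, state the two inequalities and derive parts (i) and
(iii) of Theorem 0.1. Part (ii) is proved in
Subsection 1.3.\vspace{0.3cm}

{\bf 1.1. Factoriality.} We use Grothendieck's theorem in the following
form (see \cite{CL} for the local statement and \cite[\S 10]{Fo} for the
passage to graded rings).

(F1) {\it Let $\Phi$ be a quasi-homogeneous polynomial in variables of
positive degrees. If the singular locus of the affine scheme
$\{\Phi=0\}$ has codimension $\geqslant 4$ in it, then its coordinate
ring is a unique factorization domain.}

Put $h_1=\xi$, $h_2=x_M$, $h_3=x_{M-1}$ and
$$
R_i={\mathbb C}[x_*,\xi]/(F,h_1,\dots,h_i),\qquad i=0,1,2,3.
$$

{\bf Lemma 1.1.} {\it If $V$ satisfies {\rm (R1)}, then $R_0,\dots,R_3$
are unique factorization domains.}

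{\bf Proof.} Let $F_i$ be the restriction of $F$ to
$\{h_1=\dots=h_i=0\}={\mathbb A}^{M+2-i}$, and $\Sigma_i$ the singular
locus of $\{F_i=0\}$. Near a singular point of $V$, some 11 partial
derivatives of $f$ have independent differentials. Hence
$\dim\Sing V\leqslant M-10$ and $\dim\Sigma_0\leqslant M-9$. The set
$\Sigma_i$ is a weighted cone, and the $i$ quasi-homogeneous equations
$\partial F/\partial h_1=\dots=\partial F/\partial h_i=0$ cut out on it
a subset of $\Sigma_0$. Thus $\dim\Sigma_i\leqslant M-9+i$. It follows
that $F_i\neq 0$ and that $\Sigma_i$ has codimension at least
$10-2i\geqslant 4$ in $\{F_i=0\}$, so (F1) applies. Q.E.D.

In particular, $V$ is irreducible and normal, and every effective Weil
divisor on $V$ is cut out by a homogeneous element of $R_0$. So $V$ is
factorial and $\Pic V={\mathbb Z}H$. Since $V$ lies in the smooth locus
of $\overline{\mathbb P}$, adjunction gives
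$K_V=(dl-M-1-l)H=-H$.\vspace{0.3cm}

{\bf 1.2. Exclusion of maximal singularities.} Let $o\in V$, and let
$U\ni o$ be an affine subspace of a standard chart. Choose linear
coordinates centred at $o$ in which $U$ is a coordinate subspace. Give
weight 2 to the coordinates that vanish on $U$, and weight 1 to the
others. For a convergent power series $g$, let $\wt_Ug$ be the least
weight of its monomials, and $\ini g$ the sum of its terms of that
weight. If $I_U$ and ${\mathfrak m}$ are the ideals of $U$ and $o$, then
$$
\wt_Ug\geqslant k\quad\Longleftrightarrow\quad
g\in\sum_{2a+b\geqslant k}I_U^a\,{\mathfrak m}^b.
$$
So $\wt_U$ is independent of the coordinates, and $\wt_L\geqslant\wt_U$
whenever $o\in L\subset U$. The {\it weighted order} of $g$ on $V$ is
$$
\nu_U(g)=\sup\{\wt_Ug'\mid g'\equiv g\ \mbox{mod}\ f\}.
$$
By Krull's intersection theorem it is finite if $g\notin(f)$. Adding a
multiple of $f$ raises the weight of $g$ exactly when it cancels
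$\ini g$. Therefore
\begin{equation}\label{initial}
\nu_U(g)=\wt_Ug\quad\Longleftrightarrow\quad
\ini f\ \mbox{does not divide}\ \ini g.
\end{equation}
For an effective divisor $D$ on $V$ with local equation $g$ at $o$, put
$\nu_U(D)=\nu_U(g)$.

{\bf Proposition 1.1.} {\it Let $V$ satisfy {\rm (R1)}, and let
$D\sim nH$ be an effective divisor such that $(V,\frac1nD)$ is not
canonical. Then $\nu_L(D)>2n$ for some test pair $(o,L)$ tangent to
$V$.}

{\bf Proof} is given in \S 2.

{\bf Proposition 1.2.} {\it Let $V$ be regular. Then
$\nu_L(D)\leqslant 2n$ for every effective divisor $D\sim nH$ and every
test pair $(o,L)$ tangent to $V$.}

{\bf Proof} is given in \S 3.

Together these propositions give part (iii) of Theorem 0.1. To complete
part (i), let ${\cal E}$ be an exceptional divisor over $V$, and choose
an effective $D\sim nH$ containing its centre. By (iii) the discrepancy
satisfies $a({\cal E};V)\geqslant\frac1n\ord_{\cal E}D>0$. Hence $V$ is
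terminal.\vspace{0.3cm}

{\bf 1.3. The codimension of the non-regular set.} Recall that quadratic
forms of rank $\leqslant r$ in $s$ variables form a subset of
codimension $\binom{s-r+1}{2}$.

Consider (R1). At a fixed point $o$ of a standard chart, the 2-jet of
$f$ is an arbitrary polynomial of degree $\leqslant 2$, since
$A_{d-2},A_{d-1},A_d$ are arbitrary. So having a singular point of rank
$\leqslant 10$ at $o$ is a condition of codimension
$M+2+\binom{M-8}{2}$. The point $o$ depends on $M+1$ parameters. Hence
(R1) fails in codimension at least $\binom{M-8}{2}+1$.

Consider (R2), and fix a test pair $(o,L)$. The projection of $L$ to the
space of the coordinates $z_*$ is injective and $A_d$ is arbitrary. So
$F\mapsto f|_L$ is an affine-linear surjection onto the space of
polynomials of degree $\leqslant dl$ on $L$. Tangency imposes $N+1$
conditions and leaves $q_2,\dots,q_{dl}$ free. The forms $q_2$ of rank
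$\leqslant 2$ have codimension $\binom{N-1}{2}$.

Suppose that $3\leqslant k\leqslant N-1$, that $q_2,\dots,q_{k-1}$ is a
regular sequence, and that $q_2,\dots,q_k$ is not. Then $q_k$ vanishes
on a component of $\{q_2=\dots=q_{k-1}=0\}\subset{\mathbb P}^{N-1}$. A
general linear projection maps this component onto
${\mathbb P}^{N-k+1}$, and no non-zero form pulled back from there
vanishes on it. So the number of conditions on $q_k$ is at least
$$
\binom{N+1}{k}\geqslant\binom{N+1}{2}>\binom{N-1}{2}.
$$

Test pairs depend on $(M+1)+3N$ parameters. Hence (R2) fails in
codimension at least
$$
(N+1)+\binom{N-1}{2}-(M+1)-3N=\frac12(M^2-13M+20).
$$
This exceeds $\binom{M-8}{2}+1$ by $2M-27>0$. The non-regular set is
constructible, so taking its closure does not change its dimension. Part
(ii) of Theorem 0.1 is proved.

\section{The local inequality}

In this section we prove Proposition 1.1. In Subsection 2.1 we restrict
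the pair to general linear sections. A centre of codimension 2 is dealt
with in Subsection 2.2. All other centres, whether or not they lie in
$\Sing V$, are treated together in Subsections 2.3 and
2.4.\vspace{0.3cm}

{\bf 2.1. Linear sections.} A pair, possibly with negative coefficients,
is {\it klt} if all its discrepancies, including those of
non-exceptional divisors, are greater than $-1$. Let $X$ be a normal
Gorenstein variety, $p\in X$ a point, and $B$ an effective
${\mathbb Q}$-Cartier ${\mathbb Q}$-divisor. We need three standard
facts.

(F2) (Inversion of adjunction, \cite[Theorem 5.50]{KM}.) {\it Let
$T\ni p$ be a normal Cartier divisor which is not a component of $B$. If
$(T,B|_T)$ is klt near $p$, then $(X,T+B)$ is purely log terminal near
$p$. In particular, $(X,tT+B)$ is klt near $p$ for every $t<1$.}

(F3) (Connectedness, \cite[Theorem 5.48]{KM}.) {\it On a log resolution
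of $(X,B)$, the union of the divisors of discrepancy $\leqslant-1$ meets
the fibre over $p$ in a connected set.}

(F4) (\cite[Proposition 9.5.13]{La}.) {\it If $X$ is smooth at $p$ and
$\mult_pB<1$, then $(X,B)$ is klt near $p$.}

Let $V$ and $D$ be as in Proposition 1.1. Choose a positive rational
number $\theta<\frac1n$ so close to $\frac1n$ that, for $B=\theta D$,
some exceptional divisor ${\cal E}$ still has $a({\cal E};V,B)<0$. Let
$Y\subset V$ be its centre and $c=\codim(Y\subset V)\geqslant 2$. Take a
general point $o\in Y$ and a standard chart containing it, and put
$$
m=\mult_oV\in\{1,2\}.
$$
If $m=2$, then $Y\subset\Sing V$, so $c\geqslant 10$.

For $m\leqslant k\leqslant c$, let $P_k$ be the germ at $o$ of the
section of $V$ by the $(k+1)$-dimensional member of a general flag of
affine subspaces through $o$. It has dimension $k$. It is smooth if
$m=1$, and is a quadratic singularity of rank $\geqslant\min(k+1,11)$ if
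$m=2$. In both cases it is normal.

{\bf Lemma 2.1.} {\it For $m\leqslant k<c$ the pair $(P_k,B|_{P_k})$ is
not klt at $o$.}

{\bf Proof.} A general affine subspace of codimension $\dim Y$ meets $Y$
in a non-empty finite set. Since $o\in Y$ is general, we may therefore
regard the subspace cutting out $P_c$ as general among all subspaces of
its dimension. Take a log resolution of $(V,B)$ on which ${\cal E}$
appears. By Bertini's theorem and adjunction, ${\cal E}$ cuts out a
divisor over $P_c$ with centre $o$ and with negative discrepancy for
$(P_c,B|_{P_c})$. Its discrepancy for $(P_c,P_{c-1}+B|_{P_c})$ is then
less than $-1$. By (F2) the lemma holds for $k=c-1$. The other cases
follow from (F2), with $t=0$, by descending induction.
Q.E.D.\vspace{0.3cm}

{\bf 2.2. The case of codimension 2.} Let $c=2$, so that $m=1$. Lemma
2.1 with $k=1$ gives $\mult_oB\geqslant 1$, whence
$\mult_YD=\mult_oD>n$. Both $V$ and $Y$ are smooth at $o$, so $D$ has a
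local equation in $I_Y^{n+1}$, where $I_Y$ is the ideal of $Y$.

Take $L=T_oY\subset T_oV$. It has dimension $N$. It does not contain the
direction of the $y$-axis, because the finite map $Y\to{\mathbb P}^M$ is
an immersion at a general point. So $(o,L)$ is a test pair tangent to
$V$. Since $I_Y\subset I_L+{\mathfrak m}^2$, we get
$\nu_L(D)\geqslant 2(n+1)$, as required.\vspace{0.3cm}

{\bf 2.3. The blow up of the point.} From now on $c\geqslant 3$, so that
$m+1<c$. Let $\varphi\colon V^+\to V$ be the blow up of $o$. Its
exceptional divisor $E\subset{\mathbb P}^M$ is a hyperplane if $m=1$,
and a quadric of rank $\geqslant 11$ if $m=2$. The class group of $E$ is
generated by the hyperplane class $H_E$, and $V^+$ is smooth at the
smooth points of $E$.

{\bf Lemma 2.2.} {\it There is a hyperplane section $S$ of $E$ with
$\mult_S\varphi^*B\geqslant 2$.}

{\bf Proof.} Write $\varphi^*B=B^++\alpha E$, where $B^+$ is the strict
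transform. If $\alpha\geqslant 2$, then any $S$ will do, so let
$\alpha<2$. Put
$$
\Theta=\varphi^*B-E=B^++(\alpha-1)E.
$$
Let $W$ be the closure of the set of smooth points of $E$ at which
$(V^+,\Theta)$ is not klt. We first show that $W$ contains a divisor of
$E$.

Let $P=P_{m+1}$. This is a smooth surface or a three-dimensional node.
Its strict transform $P^+$ is cut out by general members of the free
linear system on $V^+$ given by the hyperplanes through $o$. The
intersection $E_P=E\cap P^+$ is a general $m$-dimensional linear section
of $E$, and it misses $\Sing E$. For both values of $m$ the discrepancy
of $E_P$ over $P$ equals 1, so
$$
K_{P^+}+\Theta|_{P^+}=\varphi^*(K_P+B|_P).
$$
By Bertini's theorem on a log resolution, $W\cap E_P$ is exactly the set
of points of $E_P$ at which $(P^+,\Theta|_{P^+})$ is not klt. This set
is non-empty by Lemma 2.1 and connected by (F3).

Non-emptiness gives $\codim(W\subset E)\leqslant m$. Suppose that this
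codimension is 2, so that $m=2$. Then $W\cap E_P$ is finite and
connected, hence a single point. So $W$ contains a linear subspace of
codimension 3 in ${\mathbb P}^M$. But a quadric containing such a
subspace has rank $\leqslant 6$, contrary to (R1). Thus $W$ contains a
prime divisor $S\sim sH_E$ of $E$.

Apply (F2) at a general point of $S$, with $T=E$ and $t=\alpha-1<1$. It
shows that $S$ has coefficient $\geqslant 1$ in
$B^+|_E\sim_{\mathbb Q}\alpha H_E$. Hence
$1\leqslant s\leqslant\alpha<2$. So $S$ is a hyperplane section and
$\Theta$ is effective. Now (F4) gives $\mult_S\Theta\geqslant 1$, that
is, $\mult_S\varphi^*B\geqslant 2$. Q.E.D.\vspace{0.3cm}

{\bf 2.4. End of the proof.} Let $U\subset T_oV$ be the subspace through
$o$ whose projectivization is the linear span of $S$. Its dimension is
$N+m$.

{\bf Lemma 2.3.} {\it We have $\nu_U(D)\geqslant\mult_S\varphi^*D$.}

{\bf Proof.} Choose linear coordinates at $o$ and a local equation $g$
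of $D$ as follows.

If $m=1$, take coordinates $u_0,u,w_*$ with $T_oV=\{u_0=0\}$ and
$U=\{u_0=u=0\}$. Then $u,w_*$ are local coordinates on $V$, and we take
$g$ to be a series in them. Here $S={\mathbb P}(U)$.

If $m=2$, take coordinates $u,w_*$ with $U=\{u=0\}$, and take $g$ of
maximal weight. Here $\ini f$ is the equation of the irreducible quadric
$S\subset{\mathbb P}(U)$. By (\ref{initial}) it does not divide
$\ini g$.

Put $k=\wt_Ug\leqslant\nu_U(D)$. In both cases
$\ini g=\sum_au^ag_a(w_*)$, where $g_a$ is a form of degree $k-2a$, and
some $g_a$ does not vanish identically on $S$. Near a general point of
$S$, the functions $t=w_1$ and $v=u/w_1$ are part of a coordinate system
on $V^+$, and $S=\{t=v=0\}$. Since $u=tv$ and $w_j=t\cdot(w_j/w_1)$, a
monomial of weight $e$ pulls back into the ideal $(t,v)^e$. Therefore
$$
\varphi^*g\equiv\sum_at^{k-a}v^a\,g_a(w_*/w_1)\quad
\mbox{mod}\ (t,v)^{k+1},
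$$
and so $\mult_S\varphi^*D=k$. Q.E.D.

As $\dim U>N$, there is an $N$-dimensional subspace $L\subset U$ through
$o$ which does not contain the direction of the $y$-axis. The test pair
$(o,L)$ is tangent to $V$, and Lemmas 2.2 and 2.3 give
$$
\nu_L(D)\geqslant\nu_U(D)\geqslant 2/\theta>2n.
$$
Proposition 1.1 is proved.

\section{The global inequality}

In this section we prove Proposition 1.2. In Subsection 3.1 a divisor
that violates it is carried down to the hypersurface $V\cap L$. In
Subsection 3.2 hypertangent divisors lead to a
contradiction.\vspace{0.3cm}

{\bf 3.1. Reduction to the tangent subspace.} Let $V$ be regular and let
$(o,L)$ be a test pair tangent to $V$, say in the chart $\{x_0\neq 0\}$.
Make a linear change of the $x_j$ fixing $x_0$, and a substitution
$\xi\mapsto\xi-x_0^{l-1}\lambda(x_*)$ with $\lambda$ linear, so that $o$
becomes the origin and
$$
L=\{y=z_M=z_{M-1}=0\}.
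$$
These changes act on the chart by affine transformations and preserve
(R1). We use the rings $R_i$ and the elements $h_1,h_2,h_3$ of
Subsection 1.1 in the new coordinates, and put
$$
h_4=q_2(x_1,\dots,x_N)\in R_3.
$$

The variables $y,z_M,z_{M-1}$ have weight 2, and $z_1,\dots,z_N$ have
weight 1. Let $f_i$ be obtained from $f$ by setting the first $i$ of the
variables $y,z_M,z_{M-1}$ equal to zero. For a non-zero homogeneous
$G\in R_i$, let $\nu_i(G)$ be the weighted order of $G|_{x_0=1}$ on the
hypersurface $\{f_i=0\}$, defined as in Subsection 1.2. Thus
$\nu_0=\nu_L$, while $\nu_3$ is the ordinary order in the local ring of
$V\cap L$ at $o$. These functions have three properties.

(a) $\nu_i(GG')=\nu_i(G)+\nu_i(G')$. Indeed, $\ini f_i$ is the sum of
$q_2$ and a linear form in the variables of weight 2. A factorization of
it would have two factors of weight 1, and so would be a factorization
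of $q_2$. Hence $\ini f_i$ is irreducible, and (\ref{initial}) gives the
claim.

(b) $\nu_i(h_{i+1})\leqslant 2\deg h_{i+1}$. For $i\leqslant 2$ we have
$\nu_i(h_{i+1})=2$ by (\ref{initial}). For $i=3$ we have
$q_2\equiv-(q_3+q_4+\dots)$ modulo $f_3$, and $q_2$ does not divide
$q_3$ by (R2). So $\nu_3(h_4)=3$.

(c) If $i\leqslant 2$ and the image $\overline G\in R_{i+1}$ of $G$ is
non-zero, then $\nu_{i+1}(\overline G)\geqslant\nu_i(G)$. Indeed,
setting a variable equal to zero cannot lower the weight of a series.

Call a non-zero homogeneous $G\in R_i$ {\it excessive} if
$\nu_i(G)>2\deg G$.

{\bf Lemma 3.1.} {\it If $R_0$ contains an excessive element, then $R_3$
contains an excessive element which is not divisible by $h_4$.}

{\bf Proof.} Let $G$ be an excessive element of $R_i$ of least degree.
If $G=h_{i+1}G'$, then $G'$ is excessive by (a) and (b), contradicting
minimality. So $h_{i+1}$ does not divide $G$. For $i\leqslant 2$ the
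image of $G$ in $R_{i+1}$ is then excessive by (c). Apply this for
$i=0,1,2,3$ in turn. Q.E.D.\vspace{0.3cm}

{\bf 3.2. Hypertangent divisors.} Let ${\mathbb P}^N$ be the closure of
$L$, with coordinates $x_0,\dots,x_N$. For an irreducible subvariety
$Y\subset{\mathbb P}^N$ put $\mu(Y)=\mult_oY/\deg Y$. Bezout's theorem
and the usual inequality for multiplicities
\cite[Section 4.3, Chapter 12]{Fu} give the following.

(F5) {\it Always $\mu(Y)\leqslant 1$. Let $o\in Y$ and
$\dim Y\geqslant 2$. Suppose that a form of degree $j\geqslant 1$ does
not vanish identically on $Y$, and that its germ lies in
${\mathfrak m}_{Y,o}^e$. Then some irreducible component $Y'$ of its
zero set on $Y$ has $\mu(Y')\geqslant\frac ej\,\mu(Y)$.}

Suppose that $\nu_L(D)>2n$ for an effective divisor $D\sim nH$. The
equation of $D$ is an excessive element of $R_0$. Let $G\in R_3$ be the
element given by Lemma 3.1. We construct irreducible subvarieties
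$Y_2\supset Y_3\supset\dots\supset Y_{N-2}$, with $Y_k$ of codimension
$k$ in ${\mathbb P}^N$, such that
\begin{equation}\label{chain}
\mu(Y_k)>\frac{3(k+1)}{2dl}\qquad\mbox{for}\quad
3\leqslant k\leqslant N-2.
\end{equation}

The ring $R_3$ has no relations of degree $\leqslant 2$, so $h_4$ is
irreducible in it. By Lemma 1.1 it is prime. Hence
$$
Y_2=\{F_3=h_4=0\}\subset{\mathbb P}^N
$$
is irreducible and reduced, and $G$ does not vanish identically on it.
The quadric cone $\{h_4=0\}$ has $\mu=1$, and $f_3$ has order
$\geqslant 3$ on it at $o$. So (F5) gives $\mu(Y_2)\geqslant 3/(dl)$.
Applying (F5) to $Y_2$ and the excessive element $G$, we obtain $Y_3$
with $\mu(Y_3)>6/(dl)$. This is (\ref{chain}) for $k=3$.

Let $4\leqslant k\leqslant N-2$, and suppose that $Y_{k-1}$ has been
constructed. It contains $o$, since $\mu(Y_{k-1})>0$. Consider the
polynomials
$$
s_j=q_2+\dots+q_j,\qquad j=2,\dots,k.
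$$
If all of them vanished on $Y_{k-1}$, then so would $q_2,\dots,q_k$ and
$q_{k+1}+\dots+q_{dl}$. The tangent cone of $Y_{k-1}$ at $o$, which has
codimension $k-1$ in $L$, would then lie in $\{q_2=\dots=q_{k+1}=0\}$.
By (R2) the latter set has codimension $k$, so this is impossible.

Thus some $s_j$ does not vanish identically on $Y_{k-1}$. It has degree
$j$, and on $Y_{k-1}$ it equals $-(q_{j+1}+\dots+q_{dl})$, so it has
order $\geqslant j+1$ at $o$. Since $\frac{j+1}{j}\geqslant\frac{k+1}{k}$,
we obtain from (F5) a subvariety $Y_k$ satisfying (\ref{chain}).

Finally, take $k=N-2$ and use $dl=M+l$:
$$
\mu(Y_{N-2})>\frac{3(M-3)}{2(M+l)}=1+\frac{(d-3)l-9}{2dl}\geqslant 1,
$$
where the last inequality is (\ref{range}). This contradicts (F5).
Proposition 1.2 is proved, and with it Theorem 0.1. Q.E.D.

\end{document}
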